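# Localization of two particles in the Harper model by arbitrarily weak interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two particles with on-site interaction $U$ are studied rigorously in the Harper model with Diophantine flux. It is proved that every $U\neq0$, repulsive or attractive, produces an interval of pure-point spectrum with exponentially localized eigenstates. This holds at the critical point $\lambda=1$ and in an explicit range $\lambda<1$, where the free particles have no localized states. The averaged return probability then has a positive limit. The proof is not perturbative in $U$. It rests on a correlation inequality which bounds the interacting pair by two free particles in a strictly stronger potential.

---

An electron on a square lattice in a magnetic field is described by the Harper equation

$$2\lambda\cos(\hbar n+\beta)\phi_n+\phi_{n+1}+\phi_{n-1}=E\phi_n. \tag{1}$$

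For typical $\hbar,\beta$ its eigenstates are exponentially localized when $\lambda>1$ [1]. For irrational $\hbar/2\pi$ and $0<\lambda\le1$ it has no square-summable solutions [2]. Two interacting particles (TIP) in this chain have the Hamiltonian

$$H=\sum_{j=1,2}\left[T_j+T_j^*+2\lambda\cos(\hbar n_j+\beta_j)\right]+U\delta_{n_1,n_2} \tag{2}$$

on $\ell^2(\mathbb Z^2)$, where $T_jf(n)=f(n+e_j)$.

Shepelyansky [3] found numerically that the interaction creates localized states at $\lambda\le1$. Barelli, Bellissard, Jacquod and Shepelyansky [4] explained this at large $U$ by an expansion in $1/U$. Dufour and Orso [5] computed a phase diagram according to which any $U\ne0$ localizes the bound pair at $\lambda=1$, whereas computations at the band centre show no shift of the transition [6]. Bourgain and Kachkovskiy [7] proved localization at large $\lambda$ outside certain energy intervals, and announced further results for $U\gg\lambda$. To my knowledge no proof covers weak interaction at $\lambda\le1$, where the hopping of the pair is not a small parameter. This Letter gives one.

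Assume that $\operatorname{dist}(k\hbar,2\pi\mathbb Z)\ge c|k|^{-\tau}$ for some $c,\tau>0$ and all integers $k\ne0$. Write $\beta_{1,2}=\beta\pm d$. Call $\beta$ *nonresonant* if $|\sin(\beta+k\hbar/2)|\ge e^{-o(|k|)}$ as $|k|\to\infty$. Almost every $\beta$ is nonresonant, and so is $\beta=0$.

Conjugation by $(-1)^{n_1+n_2}$ turns $H(U,\beta)$ into $-H(-U,\beta+\pi)$. It therefore suffices to treat $U>0$ and the top of the spectrum. The results for $U<0$ hold at the bottom. Define

$$\mu=\lambda e^{\kappa},\qquad \kappa=\int_0^{|U|}\exp\Big[-14-\frac{56(1+\lambda)}{u}\Big]\frac{du}{u}>0. \tag{3}$$

**Theorem.** *Let $\lambda,U>0$ and $\mu>1$. Let $E_*$ be the top of the spectrum of (2) at $\beta=d=0$.*

*(A) At $\beta=d=0$, $E_*$ is an eigenvalue, with an eigenfunction $\rho$ such that*

$$\rho(0)=1,\qquad 0\le\rho(n_1,n_2)\le\phi_{n_1}\phi_{n_2}. \tag{4}$$

*Here $\phi$ is a nonnegative, exponentially decaying eigenfunction of (1) with coupling $\mu$, phase $0$ and $\phi_0=1$.*

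*(B) There are $\varepsilon,d_0>0$, depending only on $\lambda,U,\hbar$, such that for every nonresonant $\beta$ and $|d|\le d_0$ the spectrum above $E_*-\varepsilon$ is pure point. It has infinitely many eigenstates, all decaying exponentially in every direction of $\mathbb Z^2$.*

*(C) For these phases and every initial site $n$, the time average of $|\langle\delta_n,e^{-isH}\delta_n\rangle|^2$ tends to a positive limit.*

The condition $\mu>1$ holds for every $U\neq0$ whenever

$$\lambda\ge1-\exp(-16-224/|U|).$$

For $\lambda\le1$ this follows by restricting the integral (3) to $u\ge|U|/2$. The condition also holds for any fixed $\lambda>0$ when $|U|$ is large.

The proof has three steps. A correlation inequality on a finite ring gives (4). An interpolation estimate gives the decay of $\phi$. Finally, conjugation by $\rho$ extends localization from one state to an interval of energies.

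For the first step, put the particles on the ring $\mathbb Z_q$ with $q=2q'+1\ge5$, $\hbar=2\pi p/q$ and $\beta=d=0$. Multiply the hopping terms by $t\in(0,1]$. By the Perron–Frobenius theorem, the top eigenvalue $E$ is simple and has a positive unit eigenvector $\psi$. This vector is even and symmetric under exchange of the particles. The off-diagonal elements of $H$ are also nonnegative in the Fourier basis, so $\hat\psi\ge0$. Hence $\rho=\psi/\psi(0)$ is a positive-definite function and $0<\rho\le1$.

I claim that for every $n$

$$0\le t\,\partial_t\rho(n)\le e^{7w}\big[-U\partial_U\rho(n)\big],\qquad w=w(U)=2+\frac{8(1+\lambda)}U. \tag{5}$$

The signs in (5) come from Ginibre's duplication of variables [8], in the matrix form used by Lieb [9] and, for Schrödinger operators, by Miyao [10]. The idea of comparing two derivatives to get a strict shift of a threshold is due to Aizenman and Grimmett [11]. The new point is the upper bound, which is uniform in $q$.

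Take two copies of the system, with coordinates $x,y\in\mathbb Z_q^2$ and Hamiltonian $L=H\otimes1+1\otimes H$. Since $q$ is odd, $a=x+y$, $b=x-y$ is a bijective change of variables. A function of $(x,y)$ is thus a matrix $X(a,b)$, and $\delta_n\otimes\delta_0$ becomes $|n\rangle\langle n|$. Inequalities between such matrices are meant in the sense of quadratic forms.

Let $P_m$ project on $a_1-a_2=m \pmod q$, and define

$$C_j=T_j+T_j^*,\qquad D_j=T_j-T_j^*,\qquad Q_m=P_m-P_{-m},$$
$$R_0=P_0,\qquad R_m=P_m+P_{-m}\quad(1\le m\le q').$$

Let $G_j$ be multiplication by $\cos(\hbar a_j/2)$, with $a_j/2$ computed in $\mathbb Z_q$. Put $\mathcal P X=\sum_{m=0}^{q'}R_mXR_m$.

A step of $x$ moves $a$ and $b$ in the same direction, and a step of $y$ moves them in opposite directions. The conditions $y_1=y_2$ and $x_1=x_2$ read $a_1-a_2=\pm(b_1-b_2)$ respectively. Therefore

$$LX=L_0X+U(\mathcal PX+R_0XR_0),\qquad L_0X=\sum_j\big(tC_jXC_j+4\lambda G_jXG_j\big). \tag{6}$$

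In the same way, $V\otimes1-1\otimes V$ acts as

$$X\mapsto\sum_jD_jXD_j^*\quad\text{for }V=\partial_tH,\qquad X\mapsto-\sum_{m=1}^{q'}Q_mXQ_m\quad\text{for }V=\partial_UH. \tag{7}$$

By (6), $L$ preserves positive matrices. So does $(z-L)^{-1}=\int_0^\infty e^{s(L-z)}ds$ for $z>2E$. From now on let

$$X=(z-L)^{-1}|0\rangle\langle0|\ge0,\qquad Y=(z-L)^{-1}|n\rangle\langle n|\ge0,$$

and define the seminorm $\|K\|_*^2=\operatorname{Tr}(YKXK^*)$. Then

$$\begin{aligned}\psi(0)^4\,\partial_t\rho(n)&=\lim_{z\downarrow2E}(z-2E)\sum_j\|D_j\|_*^2,\\ -\psi(0)^4\,\partial_U\rho(n)&=\lim_{z\downarrow2E}(z-2E)\sum_{m=1}^{q'}\|Q_m\|_*^2.\end{aligned} \tag{8}$$

To see this, note that $X$ is symmetric under exchange of the copies and that $(z-2E)X\to\psi(0)^2\,\psi\otimes\psi$. The operator $V\otimes1-1\otimes V$ maps $X$ into the antisymmetric subspace, where $2E-L$ is invertible. Differentiating $H\psi=E\psi$ gives

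$$(2E-L)(\dot\psi\otimes\psi-\psi\otimes\dot\psi)=(V\otimes1-1\otimes V)\,\psi\otimes\psi.$$

At the point $(n,0)$ the function $\dot\psi\otimes\psi-\psi\otimes\dot\psi$ equals $\psi(0)^2\dot\rho(n)$. With (7) and the self-adjointness of $L$, this proves (8).

The fact that any $U>0$ binds the particles enters through the inequality

$$X\le2e^{4z/U}\,\mathcal PX. \tag{9}$$

To prove it, write $zX=L_0X+B$, where $B=U(\mathcal PX+R_0XR_0)+|0\rangle\langle0|$. Iteration gives

$$X=\sum_{s\ge0}X_s,\qquad X_s=z^{-s-1}L_0^sB\ge0.$$

Indeed, the remainder $(L_0/z)^sX\geq0$ decreases to a fixed point of $L_0/z$. That fixed point is zero, because all eigenvalues of $L_0$ are at most $2E<z$.

The matrix $B$ is a sum of positive matrices, each supported in one block $R_m$. An application of $L_0$ spreads the support by at most one block on each side. By the Cauchy–Schwarz inequality, a positive matrix $K$ supported in $k$ blocks satisfies $K\le k\,\mathcal PK$. Hence $X_s\le(2s+1)\mathcal PX_s$, and

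$$B\ge U\mathcal PX\ge U\sum_{s\ge0}\frac{X_s}{2s+1}.$$

Applying $\sum_{i\ge0}z^{-i-1}L_0^i$ to both sides gives

$$X\ge\frac Uz\sum_{k\ge0}h_kX_k,\qquad h_k=\sum_{s=0}^k\frac1{2s+1}\ge\frac12\ln(2k+3).$$

The terms $X_k$ with $h_k\ge2z/U$ therefore add up to at most $X/2$. The other terms have $2k+1<e^{4z/U}$, so they add up to at most $e^{4z/U}\mathcal PX$. This proves (9).

Now (5) follows. Since $zX\ge LX$, equation (6) gives $tC_jXC_j\le zX$ and $UR_mXR_m\le zX$. The same holds for $Y$. So multiplying $K$ on either side by $C_j$ increases $\|K\|_*^2$ by at most a factor $z/t$, and multiplying by $R_m$ increases it by at most a factor $z/U$. Acting on basis vectors, one checks that

$$D_jR_m=(-1)^{j-1}\big(R_{m-1}C_jQ_m-Q_{m+1}C_jR_m\big),\qquad0\le m\le q'.$$

Here the first term is absent for $m=0$, and $Q_{q'+1}=-Q_{q'}$. With (9) this yields

$$\|D_j\|_*^2\le2e^{4z/U}\sum_{m=0}^{q'}\|D_jR_m\|_*^2\le12\,e^{4z/U}\frac{z^2}{tU}\sum_{m=1}^{q'}\|Q_m\|_*^2.$$

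Insert this in (8). Since $2E/U\le w$, and $24w^2e^{4w}\le e^{7w}$ for $w\ge2$, we obtain (5).

Consider the curve on which the interaction is $u\in[0,U]$ and the hopping is

$$t(u)=\exp\Big[-\int_u^Ue^{-7w(v)}\frac{dv}v\Big].$$

By (5), $\rho(n)$ is nonincreasing along it. At $u=U$ the hopping is $1$. At $u=0$ the particles are free and have coupling $\lambda/t(0)=\mu$. Thus (4) holds on every ring, with $\phi$ the top one-particle eigenvector and $0<\phi\le\phi_0=1$.

Let $2\pi p/q$ tend to the given $\hbar$ along odd $q$. Pass to a subsequence on which the eigenvalues converge and $\rho,\phi$ converge pointwise. The limits are bounded solutions of the eigenvalue equations on $\mathbb Z^2$ and $\mathbb Z$, and they satisfy (4). The function $\rho$ remains even, exchange-symmetric and positive definite. Denote its energy by $E_*$. It is shown below to be the top of the spectrum.

The second step is a version of Jitomirskaya's interpolation argument [1]. Let $\beta$ be nonresonant and $y$ an integer with $|y|$ large. Put $\ell=\lfloor|y|/2\rfloor$ and $N=2\ell+1$. Then for every polynomial $P$ of degree at most $N$ there is an integer $m$, with $|m|\le0.8\ell$ or $|m-y|\le0.8\ell$, such that

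$$|P(\cos(\beta+\hbar m))|\ge e^{-o(\ell)}\|P\|,\qquad\|P\|=\max_{[-1,1]}|P|. \tag{10}$$

The term $o(\ell)$ does not depend on $P$.

For the proof let $y>0$, and reflect the intervals if $y<0$. Choose $N+1$ integers $k$ forming two runs of consecutive numbers, one in $[0.1\ell,0.8\ell]$ and one in $[y-0.8\ell,y+0.8\ell]$. It suffices to bound by $e^{o(\ell)}$ on $[-1,1]$ the Lagrange basis polynomials with nodes $\cos(\beta+\hbar k)$.

The function $f(\xi)=\ln|2\sin(\xi/2)|$ has mean zero, and

$$\ln\big(2|\cos\xi-\cos\xi'|\big)=f(\xi+\xi')+f(\xi-\xi').$$

So we must estimate sums $\sum_kf(\xi+\hbar k)$ over a run, with at most one term omitted. Equidistribution applied to $\max(f,-K)$, followed by $K\to\infty$, bounds each such sum above by $o(\ell)$, uniformly in $\xi$. This controls the numerators.

In the denominators each term is at least $-o(\ell)$, by the assumptions on $\hbar$ and $\beta$. Order the points $\xi+\hbar k$ of a run by their distances $r_0\le r_1\le\dots$ to $2\pi\mathbb Z$. Among the first $i+1$ points, two have indices differing by at most $N/i$, so $r_i\ge(c/2)(i/N)^\tau$. Replacing $f$ by $\max(f,-K)$ therefore changes a denominator sum by at most

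$$o(\ell)+N\int_0^1\big(\tau\ln(1/s)+C-K\big)_+\,ds.$$

The integral tends to zero as $K\to\infty$. So the denominator sums are at least $-o(\ell)$, and (10) follows.

Apply this to $\phi$. Since $\phi$ is bounded, its energy lies in the spectrum of (1) at coupling $\mu>1$, where the Lyapunov exponent is $\ln\mu$ [12]. Hence the determinants of (1) on intervals of length $k$ are at most $\mu^ke^{o(k)}$, uniformly in the phase [13].

The determinant on $[-\ell,\ell]$ is an even trigonometric polynomial in the phase, with leading coefficient of modulus $\mu^N$. It thus equals $P(\cos\beta)$ with $\deg P=N$ and $\|P\|\ge\mu^N$. Take $m$ from (10) at $\beta=0$. Cramer's rule on $[m-\ell,m+\ell]$ gives $\phi_k\le\mu^{-\ell/5}e^{o(\ell)}$ for $|k-m|\le0.8\ell$. Since $\phi_0=1$, this range cannot contain $0$, so it contains $y$. Therefore $\phi$ decays exponentially, and by (4) so does $\rho$.

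For the third step, consider $\hat\rho(k)=\sum_n\rho(n)e^{ikn}$, which is now real analytic and nonnegative. All integrals over tori are normalized, and $k^s=k+(s,-s)$. The eigenvalue equation reads

$$(E_*-2\cos k_1-2\cos k_2)\hat\rho(k)=\lambda\sum_{j,\pm}\hat\rho(k\pm\hbar e_j)+U\int\hat\rho(k^s)\,ds. \tag{11}$$

A zero at $k$ would force zeros on the dense set $k+\hbar\mathbb Z^2$. Hence $\hat\rho>0$ everywhere. The operator $\Psi$ of convolution with $\rho$ is therefore self-adjoint and invertible, and both $\Psi$ and $\Psi^{-1}$ have exponentially decaying kernels.

Let $F(\beta)=\Psi(E_*-H)\Psi$, with $H$ taken at $d=0$. For real $\beta$, substituting (11) gives the ground-state representation

$$\begin{aligned}\langle v,F(\beta)v\rangle={}&\lambda\sum_j\int\hat\rho(k)\hat\rho(k+\hbar e_j)\,|\hat v(k)-e^{i\beta}\hat v(k+\hbar e_j)|^2dk\\&+\frac U2\iint\hat\rho(k)\hat\rho(k^s)\,|\hat v(k)-\hat v(k^s)|^2\,ds\,dk.\end{aligned} \tag{12}$$

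In particular $H\le E_*$ at $d=0$, which completes (A).

With $\hat\rho$ replaced by $1$, the right side of (12) is

$$\sum_n|v(n)|^2\Big[4\lambda\sum_j\sin^2\frac{\beta+\hbar n_j}2+U(1-\delta_{n_1,n_2})\Big].$$

Let $S(\beta)$ be the diagonal operator with $S_n=\sin((\beta+\hbar m)/2)$ at $n=(m,m)$, and $S_n=1$ for $n_1\ne n_2$. Since $\hat\rho$ is bounded above and below,

$$c_0S(\beta)^2\le F(\beta)\le CS(\beta)^2. \tag{13}$$

From here on, the positive constants $c_0,C,\gamma$ depend only on $\lambda,U,\hbar$, and $|n|$ is the maximum norm.

Put $W=S^{-1}FS^{-1}$. The entries of $F$ are trigonometric polynomials in $\beta$, and (13) gives $|F(n,n')|\le C|S_nS_{n'}|$ for real $\beta$. So the entries of $W$ are entire and $4\pi$-periodic. On $|\operatorname{Im}\beta|=2$ one has $|S_n|\ge1$. The maximum principle then gives

$$|W(n,n')|\le Ce^{-\gamma|n-n'|}\qquad\text{for }|\operatorname{Im}\beta|\le2,$$

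where $\gamma$ is smaller than the decay rate of $\rho$. Also $W\ge c_0$ for real $\beta$.

Restrict the operators to any finite square $\Lambda$ and conjugate them by the weight $e^{g|n-n'|}$, with $n'$ fixed and $g\le\min(1,\gamma/2)$. By the Schur test and Cauchy's estimate, for $|\operatorname{Im}\beta|\le g$ the conjugated $W_\Lambda(\beta)$ differs from $W_\Lambda(\operatorname{Re}\beta)$ by at most $Cg$ in norm. Fix $g$ so that this is at most $c_0/2$, and set $\eta=g/100$.

For general $E$ and $d$, write

$$A(\beta)=\Psi(E-H)\Psi=SWS+Z.$$

The conjugated $Z_\Lambda$ has norm at most $C(|E-E_*|+|d|)$. Choose $\varepsilon$ so that this is at most $c_0\eta^2/16$ when $|E-E_*|\le\varepsilon$ and $|d|\le\varepsilon$. On the lines $\operatorname{Im}\beta=\pm\eta$ one has $\|S^{-1}\|\le2/\eta$. There the conjugated $(W+S^{-1}ZS^{-1})_\Lambda$ has real part at least $c_0/4$, and so

$$|A_\Lambda^{-1}(n,n')|\le Ce^{-g|n-n'|}. \tag{14}$$

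The same bound holds for real $\beta$ if $\Lambda$ misses the line $n_1=n_2$, because then $S_\Lambda=1$.

Next take $\Lambda=[-\ell,\ell]^2$ and count the zeros of $\det A_\Lambda(\beta)$ per period $2\pi$ in the strip $|\operatorname{Im}\beta|<\eta$. (For one particle, zero counting is used to prove localization in [14].) Replacing $Z$ by $\sigma Z$, $0\le\sigma\le1$, creates no zero on the boundary and so preserves the count. At $\sigma=0$ the determinant is $\det W_\Lambda\prod_nS_n^2$, and $\det W_\Lambda\ne0$ in the strip. There are therefore exactly $2N$ zeros, where $N=2\ell+1$.

The reflection $(n_1,n_2)\mapsto(-n_2,-n_1)$ preserves $\Lambda$, commutes with $\Psi$, and sends $\beta$ to $-\beta$ at fixed $d$. So the determinant is an entire function of $\cos\beta$. Its zeros in the strip are thus, with multiplicity, those of $P(\cos\beta)$ for a polynomial $P$ of degree $N$.

The function $P(\cos\beta)A_\Lambda^{-1}(n,n')$ is periodic and holomorphic in the strip. On the boundary, Bernstein's inequality gives $|P(\cos\beta)|\le e^{\eta N}\|P\|$. By (14) and the maximum principle, for real $\beta$ with $P(\cos\beta)\neq0$,

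$$|A_\Lambda^{-1}(n,n')|\le Ce^{\eta N-g|n-n'|}\frac{\|P\|}{|P(\cos\beta)|}. \tag{15}$$

Moving the square by $(m,m)$ replaces $\beta$ by $\beta+\hbar m$. So (10) controls the last factor of (15).

Now let $\beta$ be nonresonant, and let $\chi\ne0$ be a polynomially bounded solution of $H\chi=E\chi$ with $|E-E_*|\le\varepsilon$. Then $v=\Psi^{-1}\chi$ is polynomially bounded and satisfies $Av=0$. Fix $n^0$ with $v(n^0)\ne0$. For $n\in\Lambda$ and invertible $A_\Lambda$,

$$v(n)=-\sum_{n'\in\Lambda,\ n''\notin\Lambda}A_\Lambda^{-1}(n,n')A(n',n'')v(n''), \tag{16}$$

where $|A(n',n'')|\le Ce^{-\gamma|n'-n''|}$.

Let $|n|$ be large. If $|n_1-n_2|>|n|/50$, the square of radius $\lfloor|n|/200\rfloor$ about $n$ misses the line $n_1=n_2$. Then (14) and (16) show that $v(n)$ is exponentially small in $|n|$.

Otherwise apply (10) with $y=n_1$, and let $\Lambda$ be the square of radius $\ell$ about $(m,m)$. Since $\eta N=0.02g\ell+\eta$, equations (15) and (16) give $|v|\le e^{-g\ell/20}$ at all sites within $0.9\ell$ of $(m,m)$. These sites include either $n^0$ or $n$. The first case is impossible for large $\ell$, so $|v(n)|\le e^{-g\ell/20}$.

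Thus $v$ and $\chi=\Psi v$ decay exponentially. Spectrally almost every energy admits a polynomially bounded solution [15]. Hence the spectrum in $[E_*-\varepsilon,E_*+\varepsilon]$ is pure point.

It remains to show that this part of the spectrum is not empty. The sites with $|S_n|$ smaller than any given positive number form an infinite set. By (13), $E_*$ therefore lies in the essential spectrum at $d=0$, for every $\beta$. Turning on $d$ changes $H$ by at most $4\lambda|d|$ in norm. Taking $d_0=\min(\varepsilon,\varepsilon/8\lambda)$ completes (B).

For (C), choose $C$ so that $H+C$ is a positive operator with nonnegative entries. Then

$$(H+C)^{k+2r}(n,n)\ge(H+C)^k(n',n'),$$

where $r$ is the lattice distance between $n$ and $n'$. Taking $k$-th roots shows that the spectral measure $\nu_n$ of every $\delta_n$ reaches the top of the spectrum. By (B), $\nu_n$ has an atom. By Wiener's theorem, the averaged return probability tends to $\sum_E\nu_n(\{E\})^2>0$. The theorem is proved. ∎

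The theorem applies to the flux and phase used in [3], namely $\hbar=\pi(\sqrt5-1)$ and $\beta_{1,2}=\sqrt2$. A resonance would make $\pi$ exponentially close to numbers $\sqrt2/[j-k(\sqrt5-1)/2]$, which are algebraic of degree at most four and of height polynomial in $k$. By Mahler's theorem [16], such distances are at least a fixed negative power of the height. So the positive limit of the return probability reported there at $\lambda=1$, for $U=1$ and $U=1/4$, holds in the infinite system. For $\lambda>1$, inequality (4) proves the stronger localization reported there for the extremal state.

At $d=0$, statements (B) and (C) hold for any number $\mathcal N\ge2$ of particles with pairwise on-site interaction, under the same condition $\mu>1$. The second identity in (8) applies to each pair coupling separately, so removing couplings can only increase $\rho$. Keeping a single pair that contains particle $j$ gives $\rho(n)\le\phi_{n_j}$ for each $j$. Equation (12) acquires one term for each particle and each pair, and (13) holds with $S_n=1$ off the line $n_1=\dots=n_{\mathcal N}$. The rest is unchanged, with cubes in place of squares and the reflection $n\mapsto-n$.

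Some questions remain open. The constants in (3) are far from optimal and do not reach the point $\lambda=U=5/6$ of [3]. The method works only near the spectral edge, so it does not conflict with the band-centre data of [6] or with the extended pairs seen numerically at $\lambda>1$ in [17]. It does not decide whether localized states also occur in the gaps of the noninteracting spectrum.

In conclusion, no minimal interaction strength is needed to localize TIP in the critical Harper model. At the spectral edge, any on-site interaction confines the pair at least as strongly as multiplying $\lambda$ by $e^\kappa>1$. This gives an interval of pure-point spectrum at $\lambda=1$ and in a range of couplings below it.

**References**

[1] S. Jitomirskaya, Ann. Math. **150**, 1159 (1999).

[2] F. Delyon, J. Phys. A **20**, L21 (1987); S. Jitomirskaya, Adv. Math. **392**, 107997 (2021).

[3] D. L. Shepelyansky, Phys. Rev. B **54**, 14896 (1996).

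[4] A. Barelli, J. Bellissard, P. Jacquod and D. L. Shepelyansky, Phys. Rev. Lett. **77**, 4752 (1996).

[5] G. Dufour and G. Orso, Phys. Rev. Lett. **109**, 155306 (2012).

[6] A. Eilmes, R. A. Römer and M. Schreiber, arXiv:cond-mat/0106603.

[7] J. Bourgain and I. Kachkovskiy, Geom. Funct. Anal. **29**, 3 (2019).

[8] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[9] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[10] T. Miyao, arXiv:1608.00648.

[11] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

[12] J. Bourgain and S. Jitomirskaya, J. Stat. Phys. **108**, 1203 (2002).

[13] A. Furman, Ann. Inst. H. Poincaré Probab. Stat. **33**, 797 (1997).

[14] R. Han and W. Schlag, arXiv:2212.05988. Zero counting is combined with polynomial interpolation in *Supercritical Anderson localization for Diophantine frequencies*, arXiv:2612.25132.

[15] Yu. M. Berezanskii, *Expansions in Eigenfunctions of Selfadjoint Operators* (AMS, 1968).

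[16] K. Mahler, Indag. Math. **15**, 30 (1953).

[17] S. Flach, M. Ivanchenko and R. Khomeriki, EPL **98**, 66002 (2012).
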